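# The Fermat–Weber Problem: From Critical Points to Galois Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ sites in $\mathbb R^d$, the Fermat–Weber Problem (FWP) asks for a point that minimizes the sum of distances to the sites. This point is easy to approximate, but Bajaj found an instance for which it cannot be expressed by radicals. In 2008, Nie, Parrilo and Sturmfels asked which algebraic degrees it can have in the plane.

We answer this question for generic sites, in every dimension.
(1) We count the complex critical points of the FWP for arbitrary positive weights.
(2) For $n\ge5$ generic sites in the plane, the optimum is a site or has degree $2^{n-2}\binom{n-1}{2}$, reduced by $\binom n{n/2}$ for even $n$. We obtain the corresponding formula in $\mathbb R^d$.
(3) The Galois group is the full symmetric group, for all $n\ge5$ in the plane and all $n\ge4$ in higher dimensions.
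(4) Our degree is a sharp upper bound for all non-collinear instances. Exact solutions require roots of polynomials of this exponential degree, even if radicals are free.

## 1 Introduction

Convexity usually marks the easy side of geometric optimization: there are no false local minima, and numerical methods approach the optimum quickly. Writing down this optimum is another matter. Its coordinates are typically algebraic numbers. Their degree measures the cost of handling them exactly, and their Galois group decides whether a formula exists at all.

A classical example is the *Fermat–Weber Problem* (FWP): given sites $a_1,\dots,a_n\in\mathbb R^d$ with positive weights $w_1,\dots,w_n$, minimize $\sum_i w_i\|x-a_i\|$. The solution is a basic object of facility location, and it is known in statistics as the geometric median. Three sites can be handled by ruler and compass. For more sites, some individual instances are known to be unsolvable by radicals, but the degree and the Galois group of the general problem have remained open.

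### 1.1 Related Work

Approximate solutions go back to Weiszfeld [17] and can now be computed in nearly linear time [4]. Uteshev [16] gives explicit formulas for three weighted sites. Cockayne and Melzak [3] and Mehlhos [12] gave instances that defeat ruler and compass, and Bajaj [1] proved unsolvability by radicals for an instance with five sites.

Nie, Parrilo and Sturmfels [13] studied the level curves of the planar objective and closed with several open questions. Those on the genus and the dual curve were answered by Jiang and Han [10]. Another one asks for the algebraic degree of the Fermat–Weber point, which depends on the configuration of the sites. We are not aware of an earlier answer for any $n\ge5$. The degree formulas of Nie and Ranestad [14] concern generic polynomial constraints and overcount here. We start from the same determinantal count and subtract the contribution of singular points, in the manner of Plücker's formulas.

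Our approach follows the hardness proof of Fekete, Krupke, Perk, Rieck and Scheffer [7] for the Lawn Mowing Problem. They describe the optimum by a tangency condition, pass to all its algebraic conjugates, and show that these are permuted by the full symmetric group. Their certificate, taken from [1], consists of three primes: two establish double transitivity, and the third yields a transposition. Related arguments apply to weighted shortest paths [5] and graph drawing [2]. We face infinitely many polynomials of exponential degree, so we obtain both parts of the certificate from monodromy, as Harris [9] did in enumerative geometry.

### 1.2 Our Results

Let $R$ be the number of sign vectors $\sigma\in\{\pm1\}^n$ with $\sum_i\sigma_iw_i=0$, and let

$$D=\sum_{k=2}^{d}2^{\,n-k}\binom{n-1}{k}-R .$$

For unit weights, $R=\binom n{n/2}$ if $n$ is even and $R=0$ otherwise.

- We prove that a general instance has exactly $2D$ complex critical points (Theorem 1).
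- For $n\ge4$ and $(n,d)\ne(4,2)$, we show that the optimum of a generic instance is a site, or has degree $D$ and Galois group $S_D$ (Theorem 5).
- We deduce the answer to the question from [13] for generic sites (Corollary 13).
- We show that $D$ is the largest possible degree, that many integer instances attain it, and that exact algorithms cannot avoid it (Corollaries 14 and 15).

For unit weights, the first values of $D$ are as follows.

| | $n=4$ | $n=5$ | $n=6$ | $n=7$ | $n=8$ |
|---|---|---|---|---|---|
| $d=2$ | exceptional | 48 | 140 | 480 | 1274 |
| $d=3$ | 8 | 64 | 220 | 800 | 2394 |
| $d\ge n-1$ | 8 | 66 | 242 | 946 | 3152 |

### 1.3 Definitions

We fix $n\ge3$, $d\ge2$ and the weights, and put $K=\mathbb Q(w_1,\dots,w_n)$. An *instance* is a tuple $a=(a_1,\dots,a_n)\in(\mathbb C^d)^n$. A real instance is *generic* if its coordinates are algebraically independent over $K$. A *general* point of a variety is one outside a suitable proper algebraic subset. Real sites that are not collinear have a unique optimum $x_*$.

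We extend the scalar product $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^d$, and write $q(v)=\langle v,v\rangle$ and $\mathbb S=\{v:q(v)=1\}$. A vector $v$ is *isotropic* if $q(v)=0$. A *critical point* of $a$ is a pair $(x,r)\in\mathbb C^d\times(\mathbb C^*)^n$ with

$$r_i^2=q(x-a_i)\quad\text{for all } i,\qquad \sum_i w_iu_i=0,\qquad\text{where } u_i=\frac{x-a_i}{r_i}.$$

Its *location* is $x$, and its *antipode* is the critical point $(x,-r)$. It is *nondegenerate* if the Hessian of $f=\sum_iw_ir_i$,

$$H=\sum_i\lambda_i\,(I-u_iu_i^{T}),\qquad \lambda_i=w_i/r_i,$$

is invertible. If $x_*$ is not a site, it is the location of a critical point with all $r_i>0$. This point is nondegenerate, because $H$ is positive definite.

The directions $u_i$ form a point of the space of *closed polygons*

$$P=\Big\{u\in\mathbb S^n:\ \sum_i w_iu_i=0\Big\}.$$

As $a_i=x-r_iu_i$, the variety $X$ of all instances with a marked critical point is isomorphic to $\mathbb C^d\times(\mathbb C^*)^n\times P$.

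## 2 Counting Critical Points

**Theorem 1.** *A general instance has exactly $2D$ critical points, all of them nondegenerate.*

The proof views critical points as tangencies between a pencil of hyperplanes and a complete intersection. The total number of tangencies is given by a standard formula. The spurious ones sit at singular points, over the sites and at infinity, where we can count them explicitly.

**Lemma 2.** *Let $d\ge n$, and let the sites be affinely independent points of $\mathbb C^{n-1}\subset\mathbb C^d$. Then their critical points in $\mathbb C^{n-1}$ and in $\mathbb C^d$ are the same, and so are the nondegenerate ones.*

*Proof.* A critical point satisfies $\sum_i\lambda_i(x-a_i)=0$, so affine independence gives $\sum_i\lambda_i\neq0$. Thus $x$ is an affine combination of the sites. The block of $H$ normal to $\mathbb C^{n-1}$ is $(\sum_i\lambda_i)I$, which is invertible. ∎

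For $d\ge n$, a general instance is congruent to a general instance in $\mathbb C^{n-1}$, and $D$ is constant for $d\ge n-1$. So we assume $d\le n-1$ in this section.

### 2.1 A Projective Model

Identify $\mathbb C^d$ with the chart $x_0=1$ of the quadric

$$Q=\{(x_0:x:x_\infty):q(x)=x_0x_\infty\}\subset\mathbb P^{d+1}.$$

The linear forms

$$\ell_0=x_0,\qquad \ell_i=x_\infty-2\langle a_i,x\rangle+q(a_i)x_0$$

define the tangent hyperplanes at $a_0=(0:0:1)$ and at the sites. On the chart, $\ell_i=q(x-a_i)$. The sites span $\mathbb C^d$ affinely, so $\ell=(\ell_0:\dots:\ell_n)$ embeds $Q$ in $\mathbb P^n$. Let

$$Y=\{s\in\mathbb P^n:(s_0^2:\dots:s_n^2)\in\ell(Q)\}.$$

This is a complete intersection of $n-d-1$ quadrics and one quartic. It has dimension $d$ and degree $2^{n-d+1}$, and $r_i=s_i/s_0$.

The orthogonal group of $Q$ acts transitively on $Q$. By Kleiman's theorem [11], for general $a$ the hypersurfaces $\ell_i=0$ are smooth and cross normally outside $a_0,\dots,a_n$, and $a_i$ lies only on $\ell_i=0$. Thus $Y$ is smooth except for $2^{n-1}$ points over each of $a_0,\dots,a_n$.

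Put $\Phi=\sum_{i\ge1}w_is_i$. Consider the $(n-d+2)\times(n+1)$ matrix whose rows are the gradients of $s_0$, of $\Phi$, and of the equations of $Y$. Let $Z\subset Y$ be the scheme defined by its maximal minors. This ideal is a Fitting ideal of the differentials of the cone over $Y$ modulo $ds_0$ and $d\Phi$, so we may compute it in any local coordinates. On the chart $s_0=1$, it describes the critical scheme of $f$.

**Lemma 3.** *For general $a$, the points of $Z$ in the smooth part of $Y$ are exactly the critical points. They are nondegenerate and have length $1$.*

*Proof.* Suppose that $s_i=0$ for some $i\ge1$. The vanishing $s_j$ are part of a local coordinate system on the cone, and the other $s_j$ depend only on their squares and the remaining coordinates. So $d\Phi$ has coefficient $w_i\neq0$ on $ds_i$, while $ds_0\neq0$ has coefficient zero. The point is not in $Z$.

Next suppose that $s_0=0$ and all other $s_i$ are nonzero. Here $q(x)=0$, $x\ne0$, and $s_i^2=x_\infty-2\langle a_i,x\rangle$. A point of $Z$ would be a critical point of $\Phi$ on this part of the cone, with $\Phi=0$ by homogeneity. But $\partial\Phi/\partial a_1=-w_1x/s_1\ne0$. By generic smoothness, $0$ is a regular value of $\Phi$ for general $a$.

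The remaining points of $Z$ are the critical points. Their directions $u_i$ are not all parallel, since the sites are not collinear. So the tangent spaces $u_i^\perp$ of $\mathbb S$ span $\mathbb C^d$, and $X$ is smooth of dimension $nd$ at these points. Generic smoothness of $X\to(\mathbb C^d)^n$ gives nondegeneracy. ∎

### 2.2 Singular Points

The points of $Y$ over $a_0$ are $(0:\sigma_1:\dots:\sigma_n)$ with $\sigma_i=\pm1$. We call such a point *balanced* if $\sum_i\sigma_iw_i=0$. There are $R/2$ balanced points.

**Lemma 4.** *For general $a$, the scheme $Z$ has length $6$ at each balanced point and length $2$ at every other singular point of $Y$.*

*Proof.* Over a site $a_i$, put $y=x-a_i$. Locally, $Y$ is given by $r_i^2=q(y)$, and $f=w_ir_i+g(y)$ with $g$ holomorphic. The minors define the smooth curve $y=-r_i\nabla g(y)/w_i$. On this curve,

$$r_i^2-q(y)=\big(1-q(\nabla g(0))/w_i^2\big)\,r_i^2+O(r_i^3).$$

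The vector $\nabla g(0)$ is a weighted sum of $n-1\ge2$ unit vectors that vary freely with $a$. So the coefficient is nonzero for general $a$, and the length is $2$.

Over $a_0$, we use coordinates $(\omega,z,y)$ for the cone, with $x_\infty=\omega^2$, $x=\omega^2y$ and $s_0=\omega z$. Write $\zeta=z^2$. The cone is given by $\zeta=q(y)$, and $\Phi=\omega\, g(\zeta,y)$, where now

$$g=\sum_i\sigma_iw_i\sqrt{1-2\langle a_i,y\rangle+q(a_i)\zeta}\,.$$

At $\omega=1$, the three gradients are $(0,2z,-2y)$, $(z,1,0)$ and $(g,2zg_\zeta,g_y)$. After clearing the middle column, the minors say that $(\zeta,y)$ is proportional to $(g-2\zeta g_\zeta,\,g_y)$. At the origin, the latter vector is $(\sum_i\sigma_iw_i,-m)$, where $m=\sum_i\sigma_iw_ia_i\neq0$. So in $(\zeta,y)$-space the minors define a smooth curve with parameter $\tau$, namely

$$(\zeta,y)=\tau\,(g-2\zeta g_\zeta,\ g_y).$$

The length of $Z$ is twice the order of $\zeta-q(y)$ on this curve, since $\zeta=z^2$. This order is $1$ if the point is not balanced.

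At a balanced point, $y=O(\tau)$ and $\zeta=O(\tau^2)$. With $M=\sum_i\sigma_iw_ia_ia_i^T$, we have

$$g_y=-m-My+O(\tau^2),\qquad g-2\zeta g_\zeta=-\langle m,y\rangle-\tfrac12\zeta\operatorname{tr}M-\tfrac12y^TMy+O(\tau^3).$$

Solving gives

$$y=-\tau m+\tau^2Mm+O(\tau^3),\qquad \zeta=\tau^2q(m)-\tfrac12\tau^3\big(3m^TMm+q(m)\operatorname{tr}M\big)+O(\tau^4).$$

Hence

$$\zeta-q(y)=-\tfrac12\tau^3\big(q(m)\operatorname{tr}M-m^TMm\big)+O(\tau^4).$$

The bracket is a nonzero polynomial in $a$. To see this, take two indices with $\sigma_i=\sigma_j$, let $a_i,a_j$ be orthonormal, and let all other sites be $0$. The value is $\pm w_iw_j(w_i+w_j)$. So the order is $3$ for general $a$. ∎

*Proof of Theorem 1.* By Lemmas 3 and 4, $Z$ is finite, so it has the expected codimension in the Cohen–Macaulay scheme $Y$. The rows of its matrix have degrees $0,0,3$ and $n-d-1$ times $1$. By the Thom–Porteous formula [8, Theorem 14.4], the length of $Z$ is $\deg Y$ times the coefficient of $h^d$ in

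$$\frac1{(1-h)^{n-d-1}(1-3h)}=\sum_{j\ge0}\frac{(2h)^j}{(1-h)^{n-d+j}}.$$

This coefficient is $\sum_j2^j\binom{n-1}{d-j}$, so the length is $\sum_{k=0}^d2^{n+1-k}\binom{n-1}k$. The terms $k=0,1$ add up to $(n+1)2^n$. By Lemma 4, the singular points contribute $(n+1)2^n+2R$. The remainder is $2D$. ∎

## 3 Algebraic Hardness

**Theorem 5.** *Let $n\ge4$ and $(n,d)\ne(4,2)$. Consider a generic instance whose optimum $x_*$ is not a site. Then $K(a,x_*)$ has degree $D$ over $K(a)$ and is generated by any one coordinate of $x_*$. The minimal polynomial of this coordinate has Galois group $S_D$, so it is not solvable by radicals. The optimal value has degree $2D$.*

We first show that any pair of critical points with different locations can be deformed into any other such pair. We then let two critical points collide along a hypersurface of instances. The key observation is that the normal vector of this hypersurface determines the location of the collision, which rules out a second one.

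Until the proof of Theorem 5, we assume its conditions on $(n,d)$, as well as $d\le n-1$.

### 3.1 Closed Polygons

**Lemma 6.** *The variety $P$ is irreducible of dimension $n(d-1)-d$. Moreover:*

*(a) Its projection to any $n-2$ factors of $\mathbb S^n$ is dominant.*

*(b) For general $u\in P$, any $d$ of the $u_i$ are linearly independent.*

*(c) If $d\ge3$, all values $c_2,\dots,c_n\neq\pm1$ with $w_1+\sum_{j\ge2}w_jc_j=0$ occur as $c_j=\langle u_1,u_j\rangle$ for some $u\in P$.*

*Proof.* Project to $(u_3,\dots,u_n)$, and put $y=-\sum_{i\ge3}w_iu_i$. The fiber consists of the $u_1\in\mathbb S$ with

$$2w_1\langle u_1,y\rangle=q(y)+w_1^2-w_2^2. \tag{1}$$

It has dimension at most $d-2$ if $y\ne0$, and at most $d-1$ if $y=0$. The condition $y=0$ has codimension at least $2$: it determines $u_3$, and for $d=2$, where $n\geq5$, it also constrains $u_4,\dots,u_n$. Every component of $P$ has dimension at least $n(d-1)-d=(n-2)(d-1)+d-2$. So every component has exactly this dimension and dominates $\mathbb S^{n-2}$, which gives (a).

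The general fiber is a sphere of dimension $d-2$ with squared radius $-\Pi/(4w_1^2q(y))$, where

$$\Pi=\big(q(y)-(w_1+w_2)^2\big)\big(q(y)-(w_1-w_2)^2\big)\neq0.$$

For $d\ge3$, this sphere is irreducible. For $d=2$, it consists of two points, which are exchanged around a simple zero of $\Pi$. To find such a zero, put $y'=\sum_{i\ge4}w_iu_i$. As a function of $u_3$, the number $q(y)$ has degree two, with critical values $(w_3\pm\sqrt{q(y')})^2$. These are not constant, as $n\ge5$, so for general $y'$ the value $(w_1+w_2)^2$ is attained simply. Thus $P$ is irreducible.

The general fiber has nonzero center and nonzero radius, so it spans $\mathbb C^d$. Together with (a) and symmetry, this gives (b).

For (c), we need vectors $y_j\in u_1^\perp$ with $q(y_j)=1-c_j^2$ and $\sum_{j\ge2}w_jy_j=0$. There are at least three of them, and $\dim u_1^\perp\ge2$. Choose all but two so that their weighted sum is not isotropic. The analogue of (1) for the last two then has a solution. ∎

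By (a), a general $u\in P$ has no vanishing sum $\sum_{i\in J}w_iu_i$ over a nonempty proper subset $J$, since we may assume $|J|\le n/2\le n-2$. We call such a polygon *unsplit*. If a critical point has an unsplit polygon, the only other critical point at its location is its antipode. Hence a general instance has exactly $D$ locations.

### 3.2 Pairs of Critical Points

Let $(x,r)$ and $(x',r')$ be critical points of the same instance, with $e=x-x'\ne0$. Their directions satisfy $u_i'=t_iu_i-\rho_ie$, where $t_i=r_i/r_i'$ and $\rho_i=1/r_i'$. For given $x,u,e$, such pairs therefore form an open subset of

$$F_e=\Big\{(t,\rho)\in\mathbb C^n\times\mathbb C^n:\ (t_iu_i-\rho_ie)_{i}\in P\Big\}.$$

In Lemmas 7 and 8 we fix a general $u\in P$, and write $c_i=\langle e,u_i\rangle$. On $F_e$, the vector $t$ lies in

$$L=\Big\{t:\sum_iw_it_iu_i\in\mathbb Ce\Big\}.$$

This space has dimension $n-d+1$ and contains $\mathbf 1=(1,\dots,1)$. If $e$ is not isotropic, we may scale it to $q(e)=1$. With $q_i=1-c_i^2$ and $\gamma_i=\langle e,u_i'\rangle$, we get

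$$F_e\cong\Big\{(t,\gamma)\in L\times\mathbb C^n:\ \gamma_i^2+q_it_i^2=1\text{ for all }i,\ \ \sum_iw_i\gamma_i=0\Big\}. \tag{2}$$

For $d\ge3$, we will use the following fact.

$(*)$ *There is an isotropic vector $v\in u_i^\perp$ with $\langle v,u_j\rangle\ne0$ for all $j\ne i$.*

Indeed, the projection of $u_j$ to $u_i^\perp$ is not isotropic by Lemma 6(a). So it is not orthogonal to any component of the isotropic cone of $u_i^\perp$. By clearing denominators and evaluating at $v$, we see that

$$\psi(e)=\sum_iw_i/c_i$$

does not vanish identically on the irreducible cone $q(e)=0$.

**Lemma 7.** *For every proper algebraic subset $E\subset\mathbb C^d\setminus\{0\}$, the family of all $F_e$ with $e\in E$ has dimension less than $n$.*

*Proof.* Let $d=2$. If $e$ is parallel to no $u_i$, then $F_e\cong P$, of dimension $n-2$. Otherwise $e$ is parallel to exactly one $u_i$, and $u_i'=\pm u_i$. This leaves $n-3$ parameters for $u'$ and one for $(t_i,\rho_i)$. In both cases $\dim F_e\le n-2$, which suffices.

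Let $d\ge3$. In the first two cases below, we show that $\dim F_e\le n-d+1$, with equality only for $e$ in a set of codimension $2$. This suffices for these cases.

*Case 1: $q(e)\ne0$.* By (2), $F_e$ is finite over $L$. Suppose that $\sum_iw_i\gamma_i$ vanishes on a whole branch over $L$. If all $q_i$ vanish, $e$ lies on one of finitely many lines, as the $u_i$ span $\mathbb C^d$.

So let $q_i\ne0$. A loop in $L$ around a general point of $q_it_i^2=1$ changes the sign of $\gamma_i$. Since the sum stays zero, it must also change the sign of some other $\gamma_j$. This forces $q_it_i^2=q_jt_j^2$ on $L$. Evaluating at $\mathbf1$ gives $q_i=q_j$, and then $t_i=t_j$ on $L$.

The first equation says that $e$ is orthogonal to $u_i+u_j$ or to $u_i-u_j$. The second says that $t_i-t_j=\langle\eta,\sum_kw_kt_ku_k\rangle$ for all $t\in\mathbb C^n$, with some $\eta\perp e$. This vector $\eta\ne0$ is determined by $u,i,j$, and it is orthogonal to $u_k$ for $k\ne i,j$. By Lemma 6(c), $u_i\pm u_j$ is not orthogonal to $u_k$. So $e$ lies on two distinct hyperplanes from a finite list.

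*Case 2: $q(e)=0$ and all $c_i\ne0$.* Now $\rho_i=(t_i-1/t_i)/(2c_i)$, so $F_e$ injects into $L$. For $t=\tau\mathbf1$, the closing condition reads $(\tau-1/\tau)\psi(e)=0$. So $F_e$ can be dense in $L$ only if $q(e)=\psi(e)=0$, which has codimension $2$.

*Case 3: $q(e)=0$ and $J=\{i:c_i=0\}\ne\emptyset$.* By Lemma 6(b), such $e$ lie in a subspace of dimension $d-|J|$. For $i\in J$ we have $t_i=\pm1$, which leaves at most $n-d$ parameters for $t$. The $\rho_i$ with $i\notin J$ are determined by $t$, and the others satisfy one linear equation. The total dimension is at most $(d-|J|)+(n-d)+(|J|-1)=n-1$. ∎

**Lemma 8.** *For general $e$, the variety $F_e$ is irreducible.*

*Proof.* For $d=2$, we have $F_e\cong P$. Let $d\ge3$ and $e\in\mathbb S$. As $e$ travels along loops in a dense open subset of $\mathbb S$, the components of $F_e$ are permuted. We show that this action is transitive and has a fixed point.

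Consider the $2^n$ vectors $\kappa$ with $\kappa_i^2=-q_i$. Let $v$ be a general multiple of the vector from $(*)$. At the point $u_i+v\in\mathbb S$, the function $q_i$ has a simple zero and no other $q_j$ vanishes. So some loop changes the sign of $\kappa_i$ alone, and the loops permute the vectors $\kappa$ transitively.

Put $b_i=u_i-c_ie+\kappa_ie$. We claim that any $d$ of the $b_i$ are independent. Their determinant is a linear form in the $\kappa_i$, with coefficients $\pm\det(e,(u_j)_{j\ne i})\ne0$, where $j$ runs over the chosen indices. If it vanished for general $e$, it would vanish for all choices of signs, which is impossible.

Now homogenize (2) to $\gamma_i^2+q_it_i^2=z^2$ and $\sum_iw_i\gamma_i=0$, in the projective space of $L\times\mathbb C^n\times\mathbb C$. The part with $z=0$ is the union of the linear spaces

$$\Lambda_\kappa=\Big\{\gamma_i=\kappa_it_i\text{ for all }i,\ \ \sum_iw_it_ib_i=0\Big\}.$$

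By the claim, $\Lambda_\kappa$ has projective dimension $n-d-1\geq0$, and all $t_i$ are nonzero at its general point. There we can solve the quadrics for the $\gamma_i$. The remaining equation has differential $\sum_iw_i\kappa_i\,dt_i$, which is nonzero on $L$. So this point is smooth, and $\Lambda_\kappa$ lies in the closure of exactly one component of $F_e$.

Conversely, each component of $F_e$ has dimension at least $n-d\ge1$. Its closure meets $z=0$ in dimension at least $n-d-1$, and hence contains some $\Lambda_\kappa$. This proves transitivity.

Finally, $F_e$ contains the point $(t,\gamma)=(\mathbf1,c)$, which is a single-valued function of $e$. There we can again solve for the $\gamma_i$, and the derivative of $\sum_iw_i\gamma_i$ in the direction $\mathbf1\in L$ is

$$-\sum_iw_iq_i/c_i=-\psi(e)\ne0.$$

So this point is smooth, and the unique component through it is fixed by all loops. ∎

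### 3.3 Colliding Critical Points

Consider a critical point at which $\ker H$ is spanned by a vector $\xi\in\mathbb S$. Put

$$\nu_i=\lambda_i\big(\xi-\langle\xi,u_i\rangle u_i\big).$$

Then $\langle\nu_i,u_i\rangle=0$ and $\sum_i\nu_i=H\xi=0$. The third derivative of $f$ in the direction $\xi$ is

$$f'''=-3\sum_i\frac{w_i}{r_i^2}\langle\xi,u_i\rangle\big(1-\langle\xi,u_i\rangle^2\big)=-3\sum_i\frac{\langle\xi,u_i\rangle\,q(\nu_i)}{w_i}.$$

**Lemma 9.** *Some instance has such a critical point with an unsplit polygon, with $f'''\ne0$ and $q(\nu_2)\ne0$, and for which the $\nu_i$ span $\mathbb C^d$.*

*Proof.* Take a general $u\in P$, and now write $c_j=\langle u_1,u_j\rangle$. Every $\lambda\in(\mathbb C^*)^n$ comes from a critical point with this polygon, by setting $a_i=-w_iu_i/\lambda_i$ and $x=0$.

At $\lambda^\circ=(1,0,\dots,0)$, the matrix $H$ has kernel $\mathbb Cu_1$, and $\partial\det H/\partial\lambda_j=1-c_j^2\ne0$ for $j\ge2$. So the hypersurface $\det H=0$ is smooth there. For a general $\mu=(0,\mu_2,\dots,\mu_n)$ with $\sum_j\mu_j(1-c_j^2)=0$, it contains a curve $\lambda=\lambda^\circ+\varepsilon\mu+O(\varepsilon^2)$. For small $\varepsilon\neq0$, all $\lambda_i$ are nonzero, $H$ has corank one, and $\xi=u_1+O(\varepsilon)$. Therefore

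$$\nu_j=\varepsilon\mu_j(u_1-c_ju_j)+O(\varepsilon^2)\qquad(j\ge2),$$

and $q(\nu_2)\ne0$.

The vectors $u_1-c_ju_j$ span $\mathbb C^d$. For $d=2$, they are nonzero and orthogonal to the pairwise independent $u_j$. For $d\ge3$, their span contains

$$\sum_{j\ge2}\frac{w_j}{c_j}(u_1-c_ju_j)=\Big(w_1+\sum_{j\ge2}\frac{w_j}{c_j}\Big)u_1 .$$

The factor is nonzero for general $u$ by Lemma 6(c), so the span contains $u_1$ and hence all $u_j$.

Using $\nu_1=-\sum_{j\ge2}\nu_j$, we get $f'''=-3\varepsilon^2\Theta+O(\varepsilon^3)$ with

$$\Theta=\frac1{w_1}\,q\Big(\sum_{j\ge2}\mu_j(u_1-c_ju_j)\Big)+\sum_{j\ge2}\frac{\mu_j^2c_j(1-c_j^2)}{w_j}.$$

It suffices to show that $\Theta\neq0$ for general $u$ and one admissible $\mu$. Take $\mu_2=1-c_3^2$, $\mu_3=c_2^2-1$, and all other $\mu_j=0$. Then $\Theta$ is a polynomial in $u_1,u_2,u_3$. For $c_3=0$, it equals $c_2(1-c_2^2)(c_2/w_1+1/w_2)$. So it does not vanish identically on $P$, by Lemma 6(a) if $d=2$ and by Lemma 6(c) if $d\ge3$. ∎

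**Lemma 10.** *Some loop of general instances exchanges two of the $D$ locations and fixes all others.*

*Proof.* Let $p=(x,r)$ be the critical point from Lemma 9. Near $p$, we eliminate $d-1$ variables from $\nabla_xf=0$ by the implicit function theorem. One equation remains, in a coordinate $\tau$ along $\xi$ and the displacements $\dot a_i$ of the sites:

$$\tfrac12f'''\tau^2-\sum_i\langle\nu_i,\dot a_i\rangle+\dots=0 .$$

So exactly two critical points of a nearby general instance are close to $p$. They collide along a smooth hypersurface $\Delta$ with normal vector $(\nu_1,\dots,\nu_n)$, and a small loop around $\Delta$ exchanges them. The same holds for their antipodes. We must show that this loop moves no other critical point, including those that escape to infinity along $\Delta$.

The conditions of Lemma 9 are open, so we may move $a$ to a general point of $\Delta$. Choose local coordinates $(z,\delta)$ for the instances with $\Delta=\{\delta=0\}$. The critical points form a covering over $\delta\ne0$. Follow any branch $(x',r')$ of it, with directions $u_i'$ and value $\varphi=\sum_iw_ir_i'$. This algebraic function is a Puiseux series in $\delta$ with coefficients holomorphic in $z$. Write $\nabla_i$ for the gradient with respect to $a_i$. As $x'$ is critical,

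$$\nabla_i\varphi=-w_iu_i',\qquad\text{so}\qquad q(\nabla_i\varphi)=w_i^2. \tag{3}$$

On $\Delta$, the vectors $\nabla_i\delta$ equal the $\nu_i$ up to a common nonzero factor.

Suppose that the smallest nonzero exponent $\alpha$ of $\varphi$ is less than $1$, with coefficient $\beta(z)$. Then $q(\nabla_2\varphi)$ has the unbounded leading term $\alpha^2\beta^2q(\nabla_2\delta)\,\delta^{2\alpha-2}$, which contradicts (3). So all nonzero exponents are at least $1$, and $u'$ has a finite limit $u^\circ\in P$ as $\delta\to0$.

If all exponents are integers, the loop fixes $u'$. It then fixes the branch, since $x'$ is the common point of the lines $a_i+\mathbb Cu_i'$.

Otherwise, let $\alpha>1$ be the smallest non-integer exponent, with coefficient $\beta(z)$. The coefficient of $\delta^{\alpha-1}$ in $q(\nabla_i\varphi)$ is $-2\alpha\beta w_i\langle u_i^\circ,\nabla_i\delta\rangle$. By (3) and continuity in $z$,

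$$\langle u_i^\circ,\nu_i\rangle=0\quad\text{for all }i .$$

The $\nu_i$ span $\mathbb C^d$, so the $u_i^\circ$ are not all parallel. Hence $x'$ has a finite limit $x^\circ$, which lies on all lines $a_i+\mathbb Cu_i^\circ$. Both $x^\circ-a_i$ and $x-a_i$ are orthogonal to $\nu_i$. So $x^\circ-x$ is orthogonal to all $\nu_i$, and $x^\circ=x$. As the polygon of $p$ is unsplit, the branch tends to $p$ or to its antipode. It is therefore one of the four branches found above. ∎

### 3.4 The Galois Group

We need two standard facts.

**Lemma 11** ([9]). *Let $X\to A$ be a dominant, generically finite map of irreducible complex varieties. Its monodromy group on a general fiber is the Galois group of the normal closure of $\mathbb C(X)/\mathbb C(A)$. The orbits on ordered pairs correspond to the components of $X\times_AX$ that dominate $A$.*

**Lemma 12.** *A doubly transitive permutation group that contains a transposition is the full symmetric group.*

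The latter holds because the group contains all conjugates of the transposition.

*Proof of Theorem 5.* First let $d\le n-1$, and let $A=(\mathbb C^d)^n$. By Lemma 6, $X$ is irreducible of dimension $nd$, so the monodromy group is transitive on the $2D$ critical points.

Consider a component of $X\times_AX$ that dominates $A$ and on which $x\ne x'$. It has dimension $nd$ and dominates the first factor $X$. So its general fiber over $(x,u)$ has dimension $n$. By Lemma 7, it dominates the space of triples $(x,u,e)$. By Lemma 8, there is only one such component. Thus the monodromy group is doubly transitive on the $D$ locations. By Lemmas 10 and 12, it acts on them as $S_D$.

For $d\ge n$, Lemma 2 shows that loops of instances inside $\mathbb C^{n-1}$ already yield $S_D$, as well as transitivity on the critical points.

If two locations of a general instance shared their first coordinate, all of them would, by double transitivity. By symmetry, they would share every coordinate, which is absurd. So each coordinate takes $D$ distinct values. These are the roots of a polynomial over the rational function field $K(a)$. Its Galois group contains the monodromy group and thus equals $S_D$. The $2D$ critical values are distinct, because by (3) each of them, as a function of $a$, determines its critical point. They are conjugate by transitivity.

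A generic instance identifies the function field with the field $K(a)\subset\mathbb R$, and $x_*$ is one of its locations. Finally, $R\le2^{n-1}$, since changing $\sigma_1$ changes $\sum_i\sigma_iw_i$. This gives $D\ge6$, so $S_D$ is not solvable. ∎

## 4 Consequences for Exact Computation

We begin with the question of Nie, Parrilo and Sturmfels.

**Corollary 13.** *For $n$ generic sites of unit weight in the plane, the set of possible degrees of $x_*$ over $\mathbb Q(a)$ is*

$$\{1,2\}\ \text{ for }n=3,\qquad\{1\}\ \text{ for }n=4,\qquad\Big\{1,\ 2^{n-2}\tbinom{n-1}2-R\Big\}\ \text{ for }n\ge5,$$

*where $R=\binom n{n/2}$ for even $n$ and $R=0$ for odd $n$.*

*Proof.* A site is optimal if the unit vectors from it to the other sites have a sum of norm less than $1$. This holds on a nonempty open set of instances. Near a regular $n$-gon, no site is optimal. So Theorem 5 settles the case $n\ge5$.

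For $n=4$, the optimum is a site or the intersection of the diagonals. For $n=3$, Theorem 1 bounds the degree by $2$. If $x_*$ is not a site, it sees two sites at an angle of $120^\circ$. The tangent of this angle lies in $\mathbb Q(a,x_*)$, so this field contains $\sqrt3\notin\mathbb Q(a)$. ∎

The generic degree also governs special instances.

**Corollary 14.** *Let $n\ge4$ and $(n,d)\ne(4,2)$.*

*(a) For every real instance with non-collinear sites, $x_*$ has degree at most $D$ over $K(a)$.*

*(b) Let the weights be rational, each smaller than the sum of the others. As $B\to\infty$, a positive fraction of the integer instances in $[-B,B]^{nd}$ have an optimum that is not a site. For all but a vanishing fraction of these, each coordinate of $x_*$ has degree $D$ and Galois group $S_D$ over $\mathbb Q$.*

*Proof.* For (a), suppose that $x_*$ is not a site. The conjugates of its critical point over $K(a)$ are nondegenerate critical points, and so are their antipodes. All of them persist when $a$ is perturbed to a general instance. By Theorem 1, they have at most $D$ locations.

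For (b), the condition on the weights provides a real polygon $u\in P$ whose directions are not all parallel. The instance $a_i=-u_i$ has the nondegenerate optimum $0$. So the instances whose optimum is not a site contain an open cone. By Hilbert's irreducibility theorem, specialization preserves the Galois groups from Theorem 5 outside a thin set, and thin sets have density zero among integer points [15, Chapter 3]. ∎

Radicals and root finding for low-degree polynomials do not help, even in combination. In the terminology of Duff [6], the Galois width of the problem is $D$.

**Corollary 15.** *Consider an instance with Galois group $S_D$, as in Theorem 5 or Corollary 14(b). No coordinate of $x_*$ can be computed from $K(a)$ by finitely many arithmetic operations, radicals of any order, and roots of polynomials of degree less than $D$.*

*Proof.* Whenever the computation takes a root, we adjoin the whole splitting field of its equation. The Galois group of this step is solvable or has order at most $(D-1)!<D!/2$, so it does not have the simple group $A_D$ as a composition factor. The step replaces the Galois group of the locations by a normal subgroup, and the quotient is also a quotient of the group of the step. By induction, the Galois group of the locations always contains $A_D$. So it never fixes a coordinate of $x_*$. ∎

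For fixed $d$, we have $D=\Theta(n^d2^n)$. For $d\ge n-1$, we have $D=2\cdot3^{n-1}-(n+1)2^{n-1}-R$.

## 5 Conclusion

We have determined the algebraic degree and the Galois group of the Fermat–Weber point of generic sites. With unit weights, the classical constructions for three sites and for four sites in the plane are the only general formulas by radicals. In all other cases, an optimum that is not a site has exponential degree and full symmetric Galois group.

Some questions remain. For four sites of arbitrary weights in the plane, we have counted the critical points but not determined the group. For special configurations, such as symmetric ones, we have a sharp upper bound but no list of all degrees that occur. It would also be interesting to carry out the same analysis for Steiner trees in $\mathbb R^3$, and for the tours through disks that arise in lawn mowing.
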